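\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\WS}{\mathcal{S}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\US}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dht}{\m{dh}}
\newcommand{\comp}{\m{comp}}
\newcommand{\rc}{\m{rc}}
\newcommand{\irc}{\m{irc}}
\newcommand{\dc}{\m{dc}}
\newcommand{\CT}{\m{CT}}
\newcommand{\DP}{\m{DP}}
\newcommand{\nxt}{\m{next}}
\newcommand{\cnt}{\m{cnt}}
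\newcommand{\wt}[1]{\lVert #1\rVert}

\title{Runtime Complexity by Dependency Pairs\\ without a Weight Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dependency pair method of Hirokawa and Moser bounds the runtime complexity
of a term rewrite system, provided that the usable rules are strictly oriented
by an interpretation with a constant weight gap. For innermost rewriting this
hypothesis was later removed by means of dependency tuples, but counting tuples
is unsound for full rewriting. We remove the hypothesis for full rewriting and
arbitrary systems. From polynomial bounds on the use of the individual tuples
we compute a runtime bound of the form $O(n^e)$, $2^{O(n^e)}$ or
$2^{O(n^e\log n)}$. In every case it is the best bound that follows from the
tuple bounds and the way the rules pass on their arguments. We also lower the
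triple exponential bound of Moser and Schnabl for standard dependency pairs to
the optimal double exponential one.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the length of derivations in term rewrite
systems (TRSs) when no evaluation strategy is imposed. The \emph{derivational
complexity} of a TRS measures this length in the size of an arbitrary start
term. The \emph{runtime complexity} admits only start terms in which a defined
symbol is applied to data, and the \emph{innermost runtime complexity} further
requires arguments to be evaluated first.

Hirokawa and Moser~\cite{HM} adapted the dependency pair method~\cite{AG} to
runtime complexity. Their main result, the weight gap principle
\cite[Theorem~6.5 and Corollary~6.14]{HM}, has two hypotheses. The first is a
bound on the number of steps with weak dependency pairs, for which the usable
rules need only decrease weakly. The second is a matrix interpretation under
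which the usable rules decrease \emph{strictly} and a pair step raises the
weight by at most a constant. The second hypothesis has no counterpart in
termination proofs, and it fails for quite simple programs.

Noschinski, Emmes and Giesl~\cite{NEG} dispensed with it for innermost
rewriting. Their \emph{dependency tuples} record all calls of a right-hand
side, not just the outermost ones. Under full rewriting, however, a call can be
copied before it is evaluated, and the number of tuple steps is no longer an
upper bound. Frohn and Giesl~\cite{FG} transfer innermost bounds to full
rewriting when such copying never happens. As far as we know, no bound in terms
of tuples was available when it does happen; see~\cite{AM,KG} for the state of
the subject. We prove the following.

\begin{enumerate}
\item For every TRS, the derivation height of a basic term is at most the
largest \emph{weighted} size of its chain trees, the trees formed by tuple
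steps. Neither a weight gap nor a strict orientation of any rule is needed
(Theorem~\ref{t:chain}).

\item Suppose that the tuple of each rule $\alpha$ is used $O(n^{d(\alpha)})$
times. Our main theorem computes from these exponents a runtime bound
\[
 O(n^e),\qquad 2^{O(n^e)}\qquad\text{or}\qquad 2^{O(n^e\log n)}
\]
(Theorem~\ref{t:main}). It holds for a class of relative systems, and in this
form it extends the result of~\cite{HM} on full rewriting
(Corollary~\ref{c:gap}).

\item The bound is optimal for \emph{every} input: an orthogonal constructor
TRS with no further calls or argument flows, and with the same exponents,
attains it (Theorem~\ref{t:optimal}). No algorithm can give the true bound for
each individual TRS (Proposition~\ref{p:undec}).

\item If chains of \emph{standard} dependency pairs have length at most $H(n)$,
the derivational complexity is at most $2^{n\cdot 2^{O(H(n))}}$
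(Theorem~\ref{t:standard}). This closes the gap between the triple exponential
upper bound and the double exponential lower bound of Moser and
Schnabl~\cite{MS}.
\end{enumerate}

Section~\ref{s:prel} fixes notation. Weighted chain trees are introduced in
Section~\ref{s:chain}. Section~\ref{s:amb} solves a counting problem for tree
automata, from which Section~\ref{s:main} derives the main theorem. Optimality
is the topic of Section~\ref{s:opt}, and standard dependency pairs that of
Section~\ref{s:standard}. Section~\ref{s:concl} discusses related work.

\section{Preliminaries}\label{s:prel}

\subsection{Rewriting}

For the basic notions we refer to~\cite{BN}. A TRS is a finite set of rules
$l\to r$ in which $l$ is not a variable and contains all variables of $r$. The
roots of left-hand sides are the \emph{defined} symbols, and all other symbols
are \emph{constructors}. A term is \emph{basic} if its root, and no other of
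its positions, carries a defined symbol. We write $|t|$ for the size of $t$,
$t|_p$ for its subterm at $p$, and $\leqslant$ for the prefix order on
positions. For $t=f(t_1,\dots,t_k)$ we put $t^\sharp=f^\sharp(t_1,\dots,t_k)$
with a fresh symbol $f^\sharp$. The numeral $\m s^n(\m 0)$ is written
$\mathbf n$.

The \emph{derivation height} $\dht(t,\to)\in\N\cup\{\infty\}$ is the supremum
of the lengths of derivations from $t$, and
\[
 \comp(n,\TS,\to)=\sup\{\dht(t,\to)\mid t\in\TS,\ |t|\leqslant n\}.
\]
For the set of basic terms this gives the runtime complexity $\rc_\RS(n)$ and,
with innermost steps, the innermost runtime complexity $\irc_\RS(n)$. For the
set of all terms it gives the derivational complexity $\dc_\RS(n)$. The
relation $\to_{\RS/\WS}$ is ${\to_\WS^*}\cdot{\to_\RS}\cdot{\to_\WS^*}$, so its
derivation height counts the $\RS$-steps in derivations over $\RS\cup\WS$.

\subsection{Tree Automata}

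A \emph{tree} is a ground term over a finite ranked alphabet $\Sigma$, and a
\emph{context} is a tree with one hole. If the node $u$ lies strictly above
$v$, the \emph{factor} $T[u,v]$ is the subtree at $u$ with the subtree at $v$
replaced by the hole.

An \emph{automaton} $\A$ has a finite set $Q$ of states, an initial state, and
a finite set $\Delta$ of transitions of the form $q\to a(q_1,\dots,q_k)$.
Distinct transitions may have the same form. A \emph{run} $\rho$ assigns
matching transitions to the nodes of a tree or context, and $\rho(v)$ is its
state at $v$. A run on a context leads \emph{from} the state at the root
\emph{to} the state at the hole. A run on a tree $T$ is \emph{accepting} if it
starts in the initial state, and $\#_\A(T)$ is the number of accepting runs. We
call $\A$ \emph{trim} if every state occurs in an accepting run. Deleting the
other states does not change~$\#_\A$.

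\section{Weighted Chain Trees}\label{s:chain}

The following system will accompany us through the article.

\begin{example}\label{ex:mat}
The TRS $\RS_{\m{mat}}$ builds an $n\times n$ matrix with entries $n^2$.
\begin{alignat*}{4}
1\colon&\ & \m 0+y&\to y &\qquad
2\colon&\ & \m s(x)+y&\to\m s(x+y)\\
3\colon&& \m 0\times y&\to\m 0 &
4\colon&& \m s(x)\times y&\to y+(x\times y)\\
5\colon&& \m{rep}(\m 0,y)&\to\m{nil} &
6\colon&& \m{rep}(\m s(x),y)&\to y:\m{rep}(x,y)\\
7\colon&& \m{mat}(x)&\to\m{rep}(x,\m{rep}(x,x\times x))
\end{alignat*}
Its innermost runtime complexity is quadratic. Outermost steps make $n^2$
copies of $\mathbf n\times\mathbf n$, so its runtime complexity is
$\Omega(n^4)$, and the criterion of~\cite{FG} cannot apply. The weight gap
principle does not apply either. Rule~6 is usable and both arguments of ``$:$''
get rewritten. In a matrix interpretation orienting rule~6, the top left
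coefficient $c$ of the second argument of $\m{rep}$ would therefore satisfy
$c\geqslant 1+c$.
\end{example}

From now on we fix TRSs $\RS\neq\varnothing$ and $\WS$ and write $\to$ for
$\to_{\RS\cup\WS}$. Let $\DS$ be a set of symbols containing the defined
symbols of $\RS$. Let $\TS$ be a set of \emph{start terms}, which have a symbol
of $\DS$ at the root and nowhere else. The case of chief interest is the
\emph{plain case}, where $\WS=\varnothing$, $\DS$ is the set of defined
symbols, and $\TS$ is the set of basic terms. The system $\WS$ is needed only
for Corollary~\ref{c:gap}.

A variable $x$ of a rule is \emph{passive} if the following holds whenever a
derivation from a start term applies the rule with a substitution $\sigma$:
every subterm of $x\sigma$ with root in $\DS$ is a normal form. We fix any set
of passive variables, possibly the empty one, and call all other variables
\emph{active}. We assume that no symbol of $\DS$ is the root of a left-hand
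side of $\WS$ or occurs in a right-hand side of $\WS$, and that no active
variable occurs twice in a right-hand side of $\WS$. In the plain case nothing
is assumed.

\begin{definition}
Let $\alpha\colon l\to r$ be a rule of $\RS$ with $l=f(l_1,\dots,l_k)$. A
\emph{call} of $\alpha$ is a position of $r$ that carries a symbol of $\DS$. To
each position of an active variable in $r$ we assign, once and for all, a
position of the same variable in $l$, its \emph{origin}. A \emph{flow} of
$\alpha$ is a pair $(\alpha,\varphi)$ such that, for
$1\leqslant i\leqslant k$, the set $\varphi(i)$ is empty or consists of all
positions of $r$ that have one particular origin inside $l_i$.

A \emph{call graph} assigns to each call $p$ of $\alpha$ a set
$\nxt(\alpha,p)$ of rules for the root symbol of $r|_p$. This set must contain
every rule $l'\to r'$ such that an instance of $r|_p$ rewrites below the root
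to an instance of $l'$. The calls, the flows and a fixed call graph form the
\emph{skeleton} of~$\RS$.
\end{definition}

Thus a flow follows at most one variable from each argument. Any estimate of
the dependency graph yields a call graph; one may also take all rules for the
symbol called.

Let $\Sigma$ consist of a constant $\bot$ and all flows, where a flow of
$\alpha$ has one child for each call of $\alpha$. A tree over $\Sigma$ is
\emph{admissible} if, below each flow of a rule $\alpha$, the child for $p$ is
labelled by $\bot$ or by a flow of a rule in $\nxt(\alpha,p)$. We write
$|T|_\alpha$ for the number of nodes labelled by flows of~$\alpha$.

\begin{definition}
The sets $\CT(t)$ of \emph{chain trees}, for terms $t$ with root in $\DS$, are
defined inductively. First, $\bot\in\CT(t)$. Second, let $a$ be a flow of
$l\to r\in\RS$, let $t\to^*l\sigma$ by steps below the root, and let
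$T_p\in\CT(r|_p\sigma)$ for each call $p$. Then $a((T_p)_p)\in\CT(t)$. The
\emph{tuple count} of $\alpha$ is
\[
 N_\alpha(n)=\sup\{|T|_\alpha\mid T\in\CT(t),\ t\in\TS,\ |t|\leqslant n\}.
\]
\end{definition}

Chain trees are admissible. Apart from the flows and the absence of a strategy,
they are the chain trees of~\cite{NEG} for the dependency tuples
$l^\sharp\to\m c((r|_{p_1})^\sharp,\dots,(r|_{p_j})^\sharp)$, where
$p_1,\dots,p_j$ are the calls. Tuple counts can be bounded in the customary
ways.

\begin{lemma}\label{l:counts}
Consider the plain case. Let $t$ be basic and $T\in\CT(t)$.
\begin{enumerate}
\item Let $[\cdot]$ be a weakly monotone interpretation over $\N$, and let
$\delta_\alpha\in\N$. Suppose that $[l]\geqslant[r]$ and
$[l^\sharp]\geqslant\delta_\alpha+\sum_p[(r|_p)^\sharp]$ for all rules
$\alpha\colon l\to r$ and all assignments, where $p$ ranges over the calls.
Then $\sum_\alpha\delta_\alpha|T|_\alpha\leqslant[t^\sharp]$.
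\item If $\RS$ is orthogonal and $t$ is innermost terminating, then some
innermost derivation from $t$ applies every rule $\alpha$ at least
$|T|_\alpha$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows for all $t$ with defined root by induction on $T$,
because steps below the root do not increase $[t^\sharp]$.

For the second we prove more. Let $t=f(t_1,\dots,t_k)$, let $t_i$ have the
normal form $v_i$, and let $s=f(v_1,\dots,v_k)$ be innermost terminating. We
find the derivation from $s$ by induction on $T\in\CT(t)$. Let $T\neq\bot$
arise from $t\to^*l\sigma$. By confluence $l_i\sigma\to^*v_i$. By orthogonality
these steps take place inside the substitution, so $s=l\tau$ with
$x\sigma\to^*x\tau$ for all variables $x$ of $l$. Perform the innermost step
$s\to r\tau$ and normalise $r\tau$ bottom-up. When a call $p$ is reached, its
arguments are the normal forms of the arguments of $r|_p\sigma$. Hence its
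normalisation can begin with the derivation for $T_p$.
\end{proof}

In the first claim, $[l]\geqslant[r]$ is needed only for the usable rules of
the tuples, since no other defined symbols reach the arguments of a call.

We now attach two kinds of numbers to a tree. Informally, $K_i(T)$ bounds how
often the work pending in the $i$-th argument is done, and $\wt T$ counts each
node as often as it can be copied.

\begin{definition}\label{d:weight}
Let $K_i(\bot)=1$ and $\wt\bot=0$. For an admissible tree
$T=(\alpha,\varphi)((T_p)_p)$ and a position $q$ of the right-hand side of
$\alpha$, let $M(q)$ be the product of the numbers $K_j(T_p)$ over all calls
$p$ and indices $j$ with $pj\leqslant q$. We set
\[
 K_i(T)=\begin{cases}
   \sum_{q\in\varphi(i)}M(q)&\text{if }\varphi(i)\neq\varnothing,\\
   1&\text{otherwise,}\end{cases}
 \qquad\quad
 \wt T=1+\sum_{p}M(p)\,\wt{T_p},
\]
and call $\wt T$ the \emph{weighted size} of $T$.
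\end{definition}

Note that $K_i(T)\geqslant1$. This accounts for the fact that an argument may
be evaluated before it is erased.

\begin{theorem}\label{t:chain}
For every start term $t$ we have
$\dht(t,\to_{\RS/\WS})\leqslant\sup\{\wt T\mid T\in\CT(t)\}$.
\end{theorem}
\begin{proof}
We define a potential $W$ with values in $\N\cup\{\infty\}$. It is $0$ on
variables, and for $u=g(u_1,\dots,u_k)$ it is
\[
 W(u)=\begin{cases}
  \sum_i W(u_i)&\text{if }g\notin\DS,\\
  \sup_{T\in\CT(u)}\bigl(\wt T+\sum_iK_i(T)\,W(u_i)\bigr)&\text{if }g\in\DS.
 \end{cases}
\]
Since $\bot$ is a chain tree, both cases give
\begin{equation}\label{e:super}
 W(g(u_1,\dots,u_k))\geqslant W(u_1)+\dots+W(u_k).
\end{equation}
A normal form has no chain tree but $\bot$. Hence $W(u)=0$ if all subterms of
$u$ with root in $\DS$ are normal forms. In particular, for a start term $t$
the value $W(t)$ is the supremum in the theorem. It remains to show
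$W(s)\geqslant W(s')+\delta$ for each step $s\to s'$ in a derivation from $t$,
where $\delta=1$ for $\RS$-steps and $\delta=0$ for $\WS$-steps. Let the step
contract $l\sigma$ to $r\sigma$. Then $W(x\sigma)=0$ unless $x$ is active.

We first show $W(l\sigma)\geqslant W(r\sigma)+\delta$. For a rule of $\WS$,
the value $W(r\sigma)$ is a sum of values $W(x\sigma)$ over distinct active
variables, and \eqref{e:super} suffices. Consider a rule $\alpha\in\RS$.
Addition and multiplication by positive integers commute with suprema, so
induction on the subterms of $r$ shows that $W(r\sigma)$ is the supremum of
\begin{equation}\label{e:rhs}
 \sum_pM(p)\,\wt{T_p}+\sum_qM(q)\,W(r|_q\sigma)
\end{equation}
over all choices of $T_p\in\CT(r|_p\sigma)$. Here $p$ ranges over the calls and
$q$ over the positions of active variables. Fix such a choice. For a variable
position $o$ of $l$, let $Q_o$ be the set of positions with origin $o$. Among
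the sets $Q_o$ with $o$ inside $l_i$, let $\varphi(i)$ be one that maximises
$\sum_{q\in Q_o}M(q)$; if $l_i$ is ground, let it be empty. Then
$T=(\alpha,\varphi)((T_p)_p)$ belongs to $\CT(l\sigma)$. The first sum in
\eqref{e:rhs} equals $\wt T-1$. By \eqref{e:super}, the second is at most
\[
 \sum_iK_i(T)\sum_{o\text{ inside }l_i}W(l|_o\sigma)
 \leqslant\sum_iK_i(T)\,W(l_i\sigma).
\]
Thus $W(l\sigma)\geqslant W(r\sigma)+1$.

Finally, the inequality passes from a step $u_i\to u_i'$ to the terms
$u=g(\dots,u_i,\dots)$ and $u'=g(\dots,u_i',\dots)$. This is clear for
$g\notin\DS$. For $g\in\DS$ it follows from $\CT(u')\subseteq\CT(u)$ and
$K_i(T)\geqslant1$.
\end{proof}

\begin{corollary}
If no two positions share an origin, then
$\comp(n,\TS,\to_{\RS/\WS})\leqslant\sum_\alpha N_\alpha(n)$.
\end{corollary}
\begin{proof}
By induction all $K_i(T)$ equal $1$, so $\wt T=\sum_\alpha|T|_\alpha$.
\end{proof}

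So tuples are sound for full rewriting, without any correction, if the TRS is
non-duplicating or if only normal forms are ever duplicated.

\begin{example}[continued from Example~\ref{ex:mat}]\label{ex:mat2}
Lemma~\ref{l:counts}(2) gives $N_2(n)=O(n^2)$, and $N_\alpha(n)=O(n)$ for the
other rules. Trees for $+$ have $K_1=K_2=1$. Hence the weighted size of a tree
for $+$, $\times$ or $\m{rep}$ is just its number of flows. A tree $T$ for
$\m{rep}$ has $K_2(T)\leqslant1+|T|_6$. A tree for $\m{mat}$ with children
$T_1,T_2,T_3$, listed from the outermost call inwards, has weighted size
\[
 1+\wt{T_1}+K_2(T_1)\bigl(\wt{T_2}+K_2(T_2)\,\wt{T_3}\bigr)
 =O(n\cdot n\cdot n^2).
\]
Therefore the runtime complexity of $\RS_{\m{mat}}$ is $\Theta(n^4)$.
\end{example}

\section{Ambiguity under Budgets}\label{s:amb}

We want to carry out the calculation of Example~\ref{ex:mat2} mechanically and
without loss. The weighted size will turn out to be the number of runs of a
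tree automaton. The growth of such a number in the total size of the tree is
known~\cite{GLN}. That is too coarse here: in the example, the total size
$O(n^2)$ yields only $O(n^6)$. Each letter needs a budget of its own.

In this section $\A$ is a trim automaton over an arbitrary alphabet $\Sigma$,
and $\kappa$ is the largest rank. Every letter $a$ has a positive integer
\emph{level} $d(a)$. A tree is \emph{within budget $n$} if each letter $a$
occurs in it at most $n^{d(a)}$ times. We study
\[
 G(n)=\max\{\#_\A(T)\mid T\text{ is within budget }n\}.
\]
The level of a tree or context is the least level of its letters.

\begin{definition}
A \emph{heavy cycle} is a context with two different runs from some state to
itself. A \emph{barbell} from $p$ to $p'\neq p$ is a context with runs from $p$
to $p$, from $p$ to $p'$, and from $p'$ to $p'$. For every pair $p,p'$ that has
a barbell we add to $\A$ a fresh unary letter with a single transition from $p$
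to $p'$, called a \emph{jump}. Its level is the largest level of a barbell from
$p$ to $p'$, and we fix a barbell of that level.

Runs of the extended automaton are called \emph{patterns}. The level of a
pattern is that of its tree or context, and its \emph{value} is the sum of the
levels of its jumps. A \emph{cycle} is a pattern on a context from a state to
itself.
\end{definition}

\begin{theorem}\label{t:amb}
Exactly one of the following cases holds.
\begin{enumerate}
\item[(P)] There is no heavy cycle. Then the values of accepting patterns have
a maximum $e$, and $G(n)=\Theta(n^e)$.
\item[(E)] The largest level of a heavy cycle is $e$, and no cycle of level at
least $e$ contains a jump of level greater than $e$. Then
$G(n)=2^{\Theta(n^e)}$.
\item[(L)] The largest level of a heavy cycle is $e$, and some cycle of level
at least $e$ contains a jump of level greater than $e$. Then
$G(n)=2^{\Theta(n^e\log n)}$.
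\end{enumerate}
The case and the number $e$ are computable from $\A$ and $d$.
\end{theorem}

The proof takes the rest of the section. We begin with a pumping lemma.

\begin{lemma}\label{l:marks}
For every automaton there is a constant $c$ with the following property. Let
$\rho$ be a run on a tree or context $T$ with some marked nodes. Suppose that
no factor $T[u,v]$ that has $\rho(u)=\rho(v)$ and avoids the hole of $T$
contains a marked node. Then at most $c$ nodes are marked.
\end{lemma}
\begin{proof}
Let $\mu(v)$ be the number of marks in the subtree at $v$. The type of $v$
consists of $\rho(v)$ and of whether this subtree contains the hole. Nodes of
equal type on one branch have equal $\mu$. Descend from the root, always to a
child with the largest $\mu$. On this branch $\mu$ takes at most $2|Q|$ values
and ends with a value at most $1$. Consecutive nodes $v,v'$ satisfy
$\mu(v')\leqslant\mu(v)\leqslant1+\kappa\mu(v')$. This bounds $\mu$ at the
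root.
\end{proof}

\begin{lemma}\label{l:deg}
In case (P), the values of the patterns on trees with root state $q$ have a
maximum $\deg q$. Moreover,
\begin{alignat}{2}
 \deg q&\geqslant\deg q_1+\dots+\deg q_k&\quad&
   \text{for each transition }q\to a(q_1,\dots,q_k),\label{e:d1}\\
 \deg p&\geqslant\deg p'+\lambda&&
   \text{for each barbell of level $\lambda$ from $p$ to $p'$.}\label{e:d2}
\end{alignat}
\end{lemma}
\begin{proof}
Two consecutive copies of a barbell have two different runs from $p$ to $p'$.
If a cycle contained a jump, then replacing each of its jumps by two copies of
the barbell would give a heavy cycle. So cycles contain no jumps, and
Lemma~\ref{l:marks} bounds the number of jumps in a pattern. Hence the maximum
exists. The inequalities follow by composing patterns.
\end{proof}

The trees that give the lower bounds have a simple shape, which we shall use
again in Section~\ref{s:opt}. A \emph{loop expression} is a tree over $\Sigma$
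in which some factors, pairwise disjoint or nested, are declared to be
\emph{loops}, each with a positive integer exponent. For each node, the
exponents of the loops containing it must add up to at most the level of its
letter. The \emph{unfolding} $T_n$ repeats every loop of exponent $\lambda$
exactly $n^\lambda$ times. It is within budget $cn$ for a constant $c$.

\begin{lemma}\label{l:lower}
There is a loop expression such that, for all $n\geqslant1$, the number
$\#_\A(T_n)$ is at least $n^e$ in case (P), at least $2^{n^e}$ in case (E), and
at least $n^{n^e}$ in case (L).
\end{lemma}
\begin{proof}
On $j$ consecutive copies of a barbell there are at least $j$ runs from $p$ to
$p'$, one for each copy in which the change can take place. In case (P), take
an accepting pattern of value $e$ and replace each jump of level $\lambda$ by
its barbell, declared a loop of exponent $\lambda$.

In case (E), take a heavy cycle of level $e$. As $\A$ is trim, it can be
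inserted into an accepted tree. Declare it a loop of exponent $e$.

In case (L), take the cycle from the statement and replace its jumps by their
barbells. Declare one barbell of level greater than $e$ a loop of exponent $1$.
When this loop is unfolded, the resulting context has at least $n$ runs from
some state to itself. Insert the context into an accepted tree as a loop of
exponent $e$. Its letters have level at least $e$, and those of the inner loop
have level at least $e+1$, as required.
\end{proof}

For the upper bounds, fix a tree $T$. Let $B_j$ be the set of lowest common
ancestors of two, possibly equal, nodes whose letters have level at most $j$.
Thus $\varnothing=B_0\subseteq B_1\subseteq\cdots$. The set $B_j$ is closed
under lowest common ancestors, and it has at most twice as many elements as
there are nodes of level at most $j$. So $|B_j|=O(n^j)$ if $T$ is within budget
$n$. Let $b(v)\geqslant1$ be the least $j$ with $v\in B_j$.

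The central observation is that a run is almost determined once the degree at
each node $v$ is known up to an error smaller than $b(v)$.

\begin{lemma}\label{l:band}
In case (P) there is a constant $c$ such that, for every tree $T$ and every map
$\gamma$ from its nodes to $\N$, at most $c$ accepting runs $\rho$ satisfy
\begin{equation}\label{e:band}
 \gamma(v)\leqslant\deg\rho(v)<\gamma(v)+b(v)\qquad\text{for all nodes }v.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z$ be the set of these runs. It is closed under splicing: if two runs in
$Z$ have the same state at $v$, we may follow one of them inside the subtree at
$v$ and the other outside.

Let $\cnt(v)$ be the number of restrictions of runs in $Z$ to the subtree at
$v$. It is $|Z|$ at the root and at most $|\Delta|$ at a leaf. If $v'$ is a
child of $v$ with the largest count, then
$\cnt(v')\leqslant\cnt(v)\leqslant|\Delta|\cdot\cnt(v')^\kappa$. Hence, if the
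lemma fails, there are instances in which one branch contains arbitrarily many
nodes with pairwise different counts. Colour a pair of such nodes, $u$ above
$v$, by the relation $\{(\rho(u),\rho(v))\mid\rho\in Z\}$ and by the level of
$T[u,v]$. The number of colours does not depend on $T$ or $\gamma$. Ramsey's
theorem gives nodes $u_0,u_1,u_2$, from top to bottom, whose three pairs have
the same colour $(E,\lambda)$. By splicing, $E\circ E=E$. The domain and the
range of $E$ both equal $\{\rho(u_1)\mid\rho\in Z\}$.

Suppose that $E$ is contained in the identity. Since there is no heavy cycle,
two runs in $Z$ that agree on the subtree at $u_1$ then also agree on
$T[u_0,u_1]$. This gives $\cnt(u_0)=\cnt(u_1)$, contrary to the choice of the
nodes.

So $q\mathrel Eq'$ for some $q\neq q'$. The relation $E$ is finite and
transitive, and its domain equals its range. Following it backwards from $q$
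and forwards from $q'$, we find states $p,p'$ with
\[
 p\mathrel Ep\mathrel Eq\mathrel Eq'\mathrel Ep'\mathrel Ep'.
\]
If $p=p'$, then $q\mathrel Eq$ and $q'\mathrel Eq'$, and we replace $p,p'$ by
$q,q'$. In either case $p\neq p'$, and $E$ contains $(p,p)$, $(p,p')$ and
$(p',p')$. Thus $T[u_0,u_1]$ is a barbell, and \eqref{e:d2} yields
$\deg p\geqslant\deg p'+\lambda$.

Choose a node of level $\lambda$ in $T[u_0,u_1]$ and one in $T[u_1,u_2]$. Their
lowest common ancestor $z$ lies on the path from $u_0$ to $u_1$, and
$b(z)\leqslant\lambda$. By \eqref{e:d1}, degrees do not increase along a
branch. A run in $Z$ with state $p$ at both $u_0$ and $u_1$ therefore has
degree $\deg p$ at $z$. Likewise, another run in $Z$ has degree $\deg p'$ at
$z$. These degrees differ by at least $b(z)$, which contradicts \eqref{e:band}.
\end{proof}

\begin{lemma}\label{l:poly}
In case (P) we have $G(n)=O(n^e)$.
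\end{lemma}
\begin{proof}
Let $T$ be within budget $n$. For an accepting run $\rho$ we construct a map
$\gamma$ and a set $X$ of nodes, bottom-up. Let $\gamma'(v)$ be the sum of
$\gamma$ over the children of $v$. If $\deg\rho(v)<\gamma'(v)+b(v)$, put
$\gamma(v)=\gamma'(v)$. Otherwise put $\gamma(v)=\deg\rho(v)$ and add $v$ to
$X$. Induction with \eqref{e:d1} shows that \eqref{e:band} holds.

The differences $\gamma(v)-\gamma'(v)$ vanish outside $X$ and are at least
$b(v)$ on $X$. They add up to the value of $\gamma$ at the root, which is at
most $e$. Hence $\sum_{v\in X}b(v)\leqslant e$. There are finitely many
sequences $j_1,\dots,j_s$ of positive integers with sum at most $e$, and for
each of them $|B_{j_1}|\cdots|B_{j_s}|=O(n^e)$. So only $O(n^e)$ sets $X$
occur. The map $\gamma$ is determined by $X$ and its values on $X$, which are
at most $e$ numbers between $0$ and $e$. Thus only $O(n^e)$ maps $\gamma$
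occur, and Lemma~\ref{l:band} applies to each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:amb}]
Lemmas~\ref{l:deg}, \ref{l:lower} and~\ref{l:poly} settle case (P) and all
lower bounds. Consider cases (E) and (L). The \emph{boundary} of a run consists
of its state at the root and, for a context, its state at the hole. Call a
boundary \emph{wild} if it is the boundary of a pattern of level greater than
$e$ that contains a jump.

We claim that, on trees or contexts of level greater than $e$, the number of
runs with a given boundary $\beta$ is polynomial in the size, and bounded if
$\beta$ is not wild. To see this, keep only the letters of level greater than
$e$ and treat the hole as a further letter. Add to each state a bit that counts
the holes in the subtree below. This gives an automaton $\A_\beta$ whose
accepting runs are the runs in question. If there are none we are done;
otherwise trim it. Because of the bit, a context with a run of $\A_\beta$ from
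a state to itself does not contain the new letter. Heavy cycles and barbells of
$\A_\beta$ are therefore heavy cycles and barbells of $\A$ of level greater
than $e$. So $\A_\beta$ has no heavy cycle. If it has a barbell, then $\beta$
is wild, as $\A_\beta$ is trim. The claim follows from Lemma~\ref{l:poly},
applied to $\A_\beta$ with all levels set to~$1$.

Now let $T$ be within budget $n$, so that its size is polynomial in $n$. The
\emph{$j$-pieces} of $T$ are the connected components left by deleting $B_j$.
There are $O(n^j)$ of them. Each has level greater than $j$, and each is a tree
or a context because $B_j$ is closed under lowest common ancestors. There are
$2^{O(n^e)}$ ways to choose the transitions on $B_e$, and such a choice fixes
the boundaries of all $e$-pieces. If $w$ of the pieces have wild boundaries,
then by the claim the choice extends to at most $2^{O(n^e)}\cdot n^{O(w)}$
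accepting runs. Since $w=O(n^e)$, this settles case (L).

In case (E), take an accepting run extending the choice, and consider one
$(e-1)$-piece. Replace the run on each wild $e$-piece inside it by a pattern
that witnesses wildness, and mark the jumps. The result is a pattern of level
at least $e$ whose jumps have level greater than $e$. By the hypothesis of case
(E), no cycle in it contains a mark. Lemma~\ref{l:marks} now bounds the number
of wild pieces inside the $(e-1)$-piece by a constant. Hence $w=O(n^{e-1})$ and
$n^{O(w)}=2^{O(n^e)}$.

It remains to compute the case and $e$. The existence of a heavy cycle or
barbell of level at least $j$ is an emptiness problem for a product of two or
three copies of $\A$, restricted to letters of level at least $j$. The
condition separating (E) from (L) is an emptiness problem for the extended
automaton. In case (P) cycles have value $0$ and can be cut out, so $e$ is
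attained by a pattern of height at most $|Q|$.
\end{proof}

\section{The Copy Bound}\label{s:main}

We return to the alphabet $\Sigma$ of Section~\ref{s:chain}. A path through a
right-hand side meets each call at most once. Every product in
Definition~\ref{d:weight} thus takes at most one factor from each child, and so
an automaton can compute the weighted size.

\begin{lemma}\label{l:aut}
From the skeleton one can construct a trim automaton $\A_\RS$ with
$\#_{\A_\RS}(T)=\wt T$ for admissible $T$, and $\#_{\A_\RS}(T)=0$ for all other
$T$.
\end{lemma}
\begin{proof}
A \emph{site} is a pair $(\alpha,p)$ of a rule and one of its calls, or a
special site $\star$ with $\nxt(\star)=\RS$. A state $(s,i)$ consists of a site
and a \emph{mode}, which is $*$, $0$, or an argument index of the symbol called
at $s$. The initial state is $(\star,0)$. The letter $\bot$ has one transition
from each state whose mode is not $0$.

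A flow $(\alpha,\varphi)$ has transitions from $(s,i)$ only if
$\alpha\in\nxt(s)$. Each of them sends a state $((\alpha,p),\nu(p))$ to the
child for $p$, and is thus described by a map $\nu$ from calls to modes. Let
$\nu_*$ be constantly $*$. For a position $q$ of the right-hand side, let
$\nu_q(p)$ be $j$ if $pj\leqslant q$, be $0$ if $p=q$, and be $*$ otherwise.
The transitions are:
\begin{itemize}
\item in mode $*$, the transition $\nu_*$;
\item in mode $0$, the transition $\nu_*$ and one transition $\nu_p$ for each
call $p$;
\item in mode $i\geqslant1$, one transition $\nu_q$ for each $q\in\varphi(i)$,
or just $\nu_*$ if $\varphi(i)=\varnothing$.
\end{itemize}
Suppose that $T$ is admissible and that its root is $\bot$ or a flow of a rule
in $\nxt(s)$. By induction, the numbers of runs on $T$ from $(s,*)$, $(s,0)$
and $(s,i)$ are $1$, $\wt T$ and $K_i(T)$. On other trees there are no runs
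from these states. Finally we trim the automaton.
\end{proof}

\begin{definition}
Let $d$ assign a positive integer to each rule of $\RS$. Give the flows of
$\alpha$ the level $d(\alpha)$, and give $\bot$ the level $\max_\alpha
d(\alpha)$. The \emph{copy bound} of the skeleton and $d$ is $O(n^e)$,
$2^{O(n^e)}$ or $2^{O(n^e\log n)}$, according as $\A_\RS$ falls under case (P),
(E) or (L) of Theorem~\ref{t:amb} with exponent $e$.
\end{definition}

\begin{theorem}[Main theorem]\label{t:main}
The copy bound is computable from the skeleton and $d$. If
$N_\alpha(n)=O(n^{d(\alpha)})$ for all $\alpha\in\RS$, then
$\comp(n,\TS,\to_{\RS/\WS})$ obeys the copy bound. In particular, in the plain
case $\rc_\RS(n)$ obeys it.
\end{theorem}
\begin{proof}
A chain tree for a start term of size at most $n$ has $O(n^{d(\alpha)})$ flows
of each rule $\alpha$, and hence $O(n^{\max d})$ leaves $\bot$. So it is within
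budget $cn$ for a constant $c$. Theorem~\ref{t:chain} and Lemma~\ref{l:aut}
give $\comp(n,\TS,\to_{\RS/\WS})\leqslant G(cn)$. Now apply
Theorem~\ref{t:amb}.
\end{proof}

Whether the bound is polynomial depends on the skeleton alone. If it is, we
call the skeleton \emph{polynomial}. The same argument covers tuple counts of
arbitrary growth.

\begin{corollary}
In the plain case let $N(n)=1+\sum_\alpha N_\alpha(n)$. Then
$\rc_\RS(n)\leqslant2^{O(N(n))}$. If the skeleton is polynomial, with exponent
$e$ for $d\equiv1$, then $\rc_\RS(n)=O(N(n)^e)$. For orthogonal TRSs both
bounds hold with $1+\irc_\RS(n)$ in place of $N(n)$.
\end{corollary}
\begin{proof}
Take $d\equiv1$, which excludes case (L). The chain trees are within budget
$c\,N(n)$. For orthogonal TRSs, $N_\alpha(n)\leqslant\irc_\RS(n)$ by
Lemma~\ref{l:counts}(2).
\end{proof}

For orthogonal TRSs with a polynomial skeleton the method is therefore
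complete: the runtime complexity is polynomial if and only if the tuple counts
are.

A weight gap is no longer required, but it may still be used for a part $\WS$
of the rules.

\begin{corollary}\label{c:gap}
Assume the hypothesis of Theorem~\ref{t:main}, with copy bound $O(n^e)$. Let
$w$ map terms to $\N$, with $w(t)=O(|t|^k)$ on start terms. Suppose that, in
derivations from start terms, each $\WS$-step decreases $w$ and each
$\RS$-step increases it by at most a constant $g\geqslant0$. Then
$\comp(n,\TS,\to_{\RS\cup\WS})=O(n^{\max\{e,k\}})$.
\end{corollary}
\begin{proof}
As in \cite[Theorem~6.5]{HM}, a derivation from $t$ with $j$ steps of $\RS$
contains at most $w(t)+gj$ steps of $\WS$.
\end{proof}

One extreme is $\WS=\varnothing$ and $w=0$, where the hypothesis on $w$ is
void. The other is \cite[Corollary~6.14]{HM} for full rewriting and positive
degrees. To obtain it, let $\RS$ be the set $\PS$ of weak dependency pairs of a
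TRS, let $\WS$ be the usable rules $\US(\PS)$, and let $\TS$ be the set of
marked basic terms. By \cite[Theorem~5.12]{HM} this preserves derivation
heights. Marked symbols occur only below compound symbols, so all variables are
passive and our assumptions on $\WS$ hold. Calls are not nested. Hence $\wt T$
is the number of flows in $T$, and a chain tree can be replayed as a derivation
of $\PS/\US(\PS)$. A bound $O(n^{d})$ on such derivations thus gives
$e\leqslant d$. The weight $w$ is the first component of the matrix
interpretation that orients the usable rules.

\begin{example}
All three cases occur. By Example~\ref{ex:mat2}, the copy bound for
$\RS_{\m{mat}}$ is $O(n^4)$. Next, take rules 5 and~6 together with
\[
 \m{pow}(\m s(x),z)\to\m{rep}(z,\m{pow}(x,z)).
\]
Rule~6 has a quadratic tuple count and the others have linear ones. Every heavy
cycle contains the new rule, so $e=1$. Since $\m{pow}(\mathbf n,\mathbf n)$ has
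derivation height at least $n^{n-1}$, we are in case (L), and the runtime
complexity is $2^{\Theta(n\log n)}$. If the right-hand side is changed to
$\m{rep}(\mathbf 2,\m{pow}(x,z))$, all tuple counts are linear. Then we are in
case (E), and the runtime complexity is $2^{\Theta(n)}$.
\end{example}

\section{Optimality}\label{s:opt}

Theorem~\ref{t:main} sees only the skeleton and the exponents $d(\alpha)$. We
show that it extracts everything these data imply. To do so we steer the rules
through an extremal tree by an extra argument that holds pure data.

\begin{definition}
Give each symbol of $\DS$ an additional \emph{control argument}, and regard all
other symbols as constructors. A rule \emph{realises} the flow
$(\alpha,\varphi)$ of $\alpha\colon f(l_1,\dots,l_k)\to r$ if it has the form
$f(u,x_1,\dots,x_k)\to r'$, where $u$ is a constructor term, the $x_i$ are
distinct fresh variables, and $r'$ arises from $r$ as follows. The positions in
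$\varphi(i)$ receive $x_i$, the other variable positions receive a constructor
constant, and each call receives as its control argument a constructor term in
the variables of $u$.

A \emph{realisation} of the skeleton is a TRS of such rules that respects the
call graph: a rule applicable at the call $p$ of a rule realising a flow of
$\alpha$ must realise a flow of a rule in $\nxt(\alpha,p)$.
\end{definition}

Control arguments are constructor terms throughout any derivation from a basic
term, so their variables are passive. A realisation thus has no call, flow or
edge that $\RS$ lacks.

\begin{theorem}\label{t:optimal}
For every skeleton and every $d$ there is a realisation $\RS'$ with the
following properties. It is an orthogonal constructor TRS. Each rule realising
a flow of $\alpha$ has tuple count $O(n^{d(\alpha)})$. Its runtime complexity
matches the copy bound, that is, it is $\Omega(n^e)$, $2^{\Omega(n^e)}$ or
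$2^{\Omega(n^e\log n)}$ in cases (P), (E) and (L), respectively.
\end{theorem}
\begin{proof}
Take the loop expression that Lemma~\ref{l:lower} provides for $\A_\RS$. Its
unfoldings $T_n$ are accepted, hence admissible, and
$\wt{T_n}=\#_{\A_\RS}(T_n)$.

A node of $T_n$ is determined by a node $\pi$ of the expression and, for each
loop containing $\pi$, the number of repetitions still to come. For a loop of
exponent $\lambda$ we write this counter with $\lambda$ digits in base $n$. The
\emph{name} of the node is the constructor term $\pi(z,y_1,\dots,y_s)$, where
$z$ is the numeral for $n-1$ and the $y_j$ are the digits, as numerals.

In passing to a child, the counters change as follows. At the end of a loop,
its counter is decremented and the loop starts again; if the counter is zero,
the loop is left instead. On entering a loop from outside, its digits are set
to $z$. To decrement is to replace the last non-zero digit $\m s(y)$ by $y$ and
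all later digits by $z$. So, once we know which digits are zero, the name of
each child is a fixed constructor term in $z$ and the predecessors of the
non-zero digits.

For each node $\pi$ labelled by a flow, and each of the $2^s$ terms
$u=\pi(z,u_1,\dots,u_s)$ with $u_j\in\{\m 0,\m s(y_j)\}$ and variables
$z,y_j$, let $\RS'$ contain one rule. It realises the flow, has the control
term $u$ on the left, and passes the names of the children to the calls. These
rules form an orthogonal constructor TRS. Each of the cases occurs in the
admissible tree $T_2$, so the call graph is respected.

Consider any basic term of size at most $n$. Its control argument determines
the rule at each node of a chain tree. All digits that arise, and $z$, have
fewer than $n$ leading symbols $\m s$. A loop of exponent $\lambda$ is
therefore repeated at most $n^\lambda$ times whenever it is entered. The
condition on the exponents of a loop expression gives the tuple counts.

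For the lower bound, let $u$ name a node of $T_n$, let $T$ be the subtree at
that node, and let $f$ be the symbol called there. We claim that in $\RS'$
\[
 \dht(f(u,t_1,\dots,t_k))\geqslant\wt T+\sum_iK_i(T)\,\dht(t_i)
\]
for all terms $t_i$. We may assume that the $\dht(t_i)$ are finite, and use
induction on $T$. For $T=\bot$, rewrite the arguments. For
$T=(\alpha,\varphi)((T_p)_p)$, first perform a longest derivation in each $t_i$
with $\varphi(i)=\varnothing$, and then apply the rule at the root. Derivation
heights add up below constructors, and the induction hypothesis applies at each
call. Hence the reduct has derivation height at least
\[
 \sum_pM(p)\,\wt{T_p}+\sum_i\sum_{q\in\varphi(i)}M(q)\,\dht(t_i),
\]
which proves the claim. At the root of $T_n$, with constructor constants as the
$t_i$, we obtain a basic term of size $O(n)$ and derivation height at least
$\wt{T_n}$.
\end{proof}

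One would like even more, namely an algorithm that turns tuple counts into the
true runtime complexity of the given TRS. There is none.

\begin{proposition}\label{p:undec}
For orthogonal constructor TRSs with linear tuple counts, no algorithm
distinguishes linear from exponential runtime complexity.
\end{proposition}
\begin{proof}
Write the configurations of a deterministic Turing machine as constructor terms
$q(v,w)$, with a state $q$ and two stacks. Its moves are described by finitely
many pairs $(u,u')$ of constructor terms, where the $u$ are linear and pairwise
non-unifiable. Let $c_0$ be the initial configuration for the empty tape, and
let $\m h$ be the halting state. Take the rules
\begin{align*}
 \m{start}(x)&\to\m{run}(x,c_0,\m a) &
 \m{run}(\m s(x),u,y)&\to\m{run}(x,u',y)\\
 \m a&\to\m 0 &
 \m{run}(\m s(x),\m h(v,w),y)&\to\m{run}(x,\m h(v,w),y:y).
\end{align*}
The tuple counts are linear. If the machine does not halt, no derivation from a
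basic term copies a redex, and the runtime complexity is linear. If it halts
after $k$ moves, then $\m{start}(\mathbf n)$ has derivation height at least
$2^{n-k}$.
\end{proof}

\section{Standard Dependency Pairs}\label{s:standard}

The potential in the proof of Theorem~\ref{t:chain} multiplies the potentials
of the arguments by factors that depend on the chains starting from the term. A
cruder potential of the same kind settles the case of standard dependency
pairs. The set $\DP(\RS)$ consists of the rules $l^\sharp\to u^\sharp$ such
that $l\to r\in\RS$ and $u$ is a subterm of $r$ that has a defined root and is
not a proper subterm of $l$. For $t$ with defined root let
$h(t)=\dht(t^\sharp,\to_{\DP(\RS)/\RS})$. Let $H(n)\geqslant1$ bound $h$ on
terms of size at most $n$. Moser and Schnabl~\cite{MS} bound $\dc_\RS$ by three
exponentials in $H$ and show that two are necessary. Two are also sufficient.

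\begin{theorem}\label{t:standard}
For every TRS $\RS$ there is a constant $c$ such that
$\dc_\RS(n)\leqslant2^{n\cdot2^{cH(n)}}$.
\end{theorem}
\begin{proof}
Let $\ell\geqslant1$ bound the sizes of the right-hand sides, and put
$F(j)=2^{(2\ell)^{j+1}}$ for $j\geqslant-1$. Then
$F(j)=F(j-1)^{2\ell}>\ell\cdot F(j-1)^\ell$ for $j\geqslant0$. Define
$V(t)\in\N\cup\{\infty\}$ by $V(x)=1$ for variables and, for
$t=g(t_1,\dots,t_k)$, by
\[
 V(t)=\theta(t)\cdot\Bigl(1+\sum_iV(t_i)\Bigr),\qquad
 \theta(t)=\begin{cases}F(h(t))&\text{if $g$ is defined,}\\
 1&\text{otherwise.}\end{cases}
\]
We show that $V(s)>V(s')$ whenever $s\to_\RS s'$ and $V(s)$ is finite.

Consider a root step $l\sigma\to r\sigma$ with $l=f(l_1,\dots,l_k)$. Put
$j=h(l\sigma)$ and $L=1+\sum_iV(l_i\sigma)$. Every subterm $u$ of $r$ satisfies
\[
 V(u\sigma)\leqslant|u|\cdot F(j-1)^{|u|}\cdot L,
\]
by induction on $u$. Indeed, if $u$ is a proper subterm of $l$, in particular a
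variable, then $V(u\sigma)\leqslant L$. Otherwise the root of $u$ is a
constructor, or $l^\sharp\to u^\sharp$ is a dependency pair and
$h(u\sigma)\leqslant j-1$. In both cases $\theta(u\sigma)\leqslant F(j-1)$, and
the bound follows from the bounds for the arguments of $u$. For $u=r$ we get
$V(r\sigma)\leqslant\ell\,F(j-1)^\ell L<F(j)\,L=V(l\sigma)$. A step below the
root of a term does not increase $h$, and hence does not increase $\theta$. So
the strict inequality extends to all contexts.

Finally, $V(t)\leqslant|t|\cdot F(H(n))^{|t|}$ for $|t|\leqslant n$, by
induction on $t$. This gives the theorem.
\end{proof}

\begin{example}
For completeness we give a small witness of the lower bound. Consider
\[
 \m f(\m s(x),y)\to\m f(x,\m f(x,y))\qquad\qquad \m f(\m 0,y)\to y:y.
\]
Rewriting does not change the number of leading symbols $\m s$ of a term, and
each dependency pair removes one from the first argument. So we may take
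$H(n)=n$. Induction on $n$ gives
$\dht(\m f(\mathbf n,t))\geqslant2^{2^n}\dht(t)$. With $t=\m f(\m 0,\m 0)$ we
obtain $\dc_\RS(n+5)\geqslant2^{2^n}$.
\end{example}

\section{Conclusion}\label{s:concl}

The dependency pair method for runtime complexity needs no weight gap, under
full rewriting as under innermost rewriting. The cost of copying unevaluated
arguments is captured by the weighted size of chain trees, and its worst case
for given tuple counts can be computed exactly. Three limitations should be
kept in mind. The bound is optimal for a skeleton, and by
Proposition~\ref{p:undec} it cannot be optimal for each system. For
non-confluent systems the tuple counts themselves may exceed the runtime
complexity, as is known from the innermost case~\cite{NEG}; there the mixed
form of Corollary~\ref{c:gap} remains useful. Lastly, the method has not been
implemented, so we report no experiments.

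We end with related work. The weight gap principle was extended to modular
derivational complexity analysis by Zankl and Korp~\cite{ZK}. Tuples, chain
trees and the interpretations of Lemma~\ref{l:counts}(1) are due to Noschinski,
Emmes and Giesl~\cite{NEG}. The framework of Avanzini and Moser~\cite{AM} uses
tuples for innermost problems and weak dependency pairs otherwise. The same
authors adapted tuples to term graph rewriting, where arguments are shared
rather than copied~\cite{AMg}. The criteria of Frohn and Giesl~\cite{FG}, and
their probabilistic versions~\cite{KG}, ensure that full and innermost
complexity coincide. Our results apply also when the two differ. The potentials
$W$ and $V$ are akin to interpretations with varying coefficients, such as
context-dependent interpretations~\cite{Hof} and tuple
interpretations~\cite{KV}. The derivation in Theorem~\ref{t:optimal} follows
the known recipe for longest reductions in orthogonal systems, which evaluates
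an argument early only if it is about to be erased~\cite{Kha}.

The analysis of ambiguity by heavy cycles and barbells goes back to Weber and
Seidl~\cite{WS} for words and to Seidl~\cite{Sei} for trees. Gallot, Lhote and
Nguy\~{\^e}n~\cite{GLN}, building on work of Paul, proved
Theorem~\ref{t:amb} for the case that all levels equal $1$. We took from them
the terminology, the degree of a state, and the idea of describing a run by the
few nodes where its degree grows. On words, Nguy\~{\^e}n and Parys~\cite{NP}
use factorisation forests to compare the number of results of a query with a
product of several counts. What Section~\ref{s:amb} adds is the treatment of
separate budgets on trees, through Lemma~\ref{l:band}, and the distinction
between cases (E) and~(L).

\end{document}
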